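\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\jump}{(\iota_{z,w}-\iota_{w,z})}

\title{A Short Proof of the Quadratic Relations for the Deformation of
$\mathsf{F}\oplus\mathsf{SVir}$ Arising from the Quantum Toroidal $\fgl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
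Ohkubo obtained from the quantum toroidal $\fgl_2$ algebra two currents $W_1(z)$, $W_2(z)$
which deform the direct sum of a free fermion and the $N=1$ super Virasoro algebra.
He proved a list of quadratic relations showing that they generate two commuting
$q$-deformed Virasoro algebras. We give a short proof of the whole list.
The free fields are used only to multiply two currents $W_i(z)$. The other relations are
read off from a single fusion rule, which expresses the fact that each $W_i(z)$ is a fermion
with a scalar anticommutator. The proof also shows that the list follows from two basic
relations, in any representation by fields.
\end{abstract}

\section{Introduction}

Let $\mathsf{F}$ be the free fermion algebra and $\mathsf{SVir}$ the $N=1$ super Virasoro
algebra. Their direct sum contains two commuting Virasoro algebras, and this pair underlies
the approach of \cite{BBFLT} to the AGT correspondence on the resolution of
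$\mathbb{C}^2/\mathbb{Z}_2$. A $q$-analogue was found by Ohkubo \cite{Ohkubo}.
Removing the Cartan part from a tensor product of two Fock representations of the quantum
toroidal $\fgl_2$ algebra, he arrived at currents $W_1(z)$, $W_2(z)$ deforming
$\mathsf{F}\oplus\mathsf{SVir}$. Their products contain two commuting copies of the
$q$-deformed Virasoro algebra of \cite{SKAO}.

The purpose of this paper is to give a short and self-contained proof of the main theorem of
\cite{Ohkubo}, which lists the quadratic relations of these currents.
We fix $q,d\in\mathbb{C}^{\times}$ such that $q^nd^m\neq1$ for all
$(n,m)\in\mathbb{Z}^2\setminus\{(0,0)\}$, and write
\begin{equation}
q_1=q^{-1}d,\qquad q_2=q^2,\qquad q_3=q^{-1}d^{-1},\qquad
\delta(z)=\sum_{n\in\mathbb{Z}}z^n .
\end{equation}
The operators are those of \cite{Ohkubo}, with the superscript $\perp$ omitted.

\begin{definition*}
Let $h_{i,n}$, $Q_i$ $(i=1,2,\ n\in\mathbb{Z})$ and $\mathsf{a}_0$ satisfy
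$h_{1,0}=-h_{2,0}$, $Q_1=-Q_2$ and
\begin{equation}
[h_{i,n},h_{i,-n}]=n,\qquad
[h_{i,n},h_{j,-n}]=-n\frac{q_1^n+q_3^n}{1+q_2^{-n}}\quad(i\neq j),\qquad
[h_{i,0},Q_j]=(-1)^{i-j},
\end{equation}
all other commutators being zero. For $\eps=\pm1$ and $\xi\in\mathbb{C}^\times$, put
\begin{align}
\Lambda_i^{\eps}(z)&=\no{\exp\Big(-\eps\sum_{n\neq0}\frac{h_{i,n}}{n}(q^{-\eps}z)^{-n}\Big)}\,
e^{\eps Q_i}(q^{-\eps}z)^{\eps h_{i,0}}q_1^{\eps\mathsf{a}_0},
\qquad W_i(z)=\Lambda_i^+(z)+\Lambda_i^-(z),\\
\cT(\xi;w)&=\sum_{\eps=\pm1}q^{\eps}\Big\{\no{\Lambda_1^\eps(\xi w)\Lambda_2^\eps(w)}
+w^2(1-q_1^\eps\xi)(1-q_3^\eps\xi)\,\no{\Lambda_1^\eps(\xi w)\Lambda_2^{-\eps}(w)}\Big\}.
\label{eq:T}
\end{align}
\end{definition*}

As in \cite{Ohkubo}, these operators act on a Fock module $V$ in the Neveu--Schwarz sector,
so that $h_{i,0}$ has integer eigenvalues. The structure functions and constants are
\begin{gather}
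f(z)=\exp\Big(-\sum_{n>0}\frac{q_1^n+q_3^n}{1+q_2^{-n}}\,\frac{z^n}{n}\Big),\qquad
f(\xi;z)=\frac{f(z)}{1-\xi z},\\
g^{(k)}(z)=\exp\Big(\sum_{n>0}\frac{(1-q_k^{2n})(1-q_2^{-n}q_k^{-2n})}{1+q_2^{-n}}\,
\frac{z^n}{n}\Big),\qquad
\mathcal{C}^{(k)}=-\frac{(1-q_k^2)(1-q_2^{-1}q_k^{-2})}{1-q_2^{-1}} .
\end{gather}

\begin{theorem*}[Ohkubo \cite{Ohkubo}]
For $i=1,2$ and every $\xi\in\mathbb{C}^\times$,
\begin{gather}
W_i(z)W_i(w)+W_i(w)W_i(z)
=qz^{-1}\delta\Big(\frac{q_2w}{z}\Big)+q^{-1}z^{-1}\delta\Big(\frac{w}{q_2z}\Big),
\label{eq:WW}\\
\xi f\Big(\xi;\frac wz\Big)W_1(z)W_2(w)+f\Big(\xi^{-1};\frac zw\Big)W_2(w)W_1(z)
=\delta\Big(\frac{\xi w}{z}\Big)w^{-1}\cT(\xi;w).
\label{eq:WWT}
\end{gather}
For $k=1,3$, $\eps=\pm1$ and $\xi=q_k^{\eps}$,
\begin{gather}
[\cT(q_1^\eps;z),\cT(q_3^\eps;w)]=0,
\label{eq:comm}\\
g^{(k)}\Big(\frac wz\Big)\cT(\xi;z)\cT(\xi;w)-g^{(k)}\Big(\frac zw\Big)\cT(\xi;w)\cT(\xi;z)
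=\mathcal{C}^{(k)}\Big(\delta\Big(\frac{w}{q_2z}\Big)-\delta\Big(\frac{q_2w}{z}\Big)\Big),
\label{eq:Vir}\\
\xi f\Big(\xi;\frac wz\Big)W_1(z)\cT(\xi;w)-f\Big(\xi^{-1};\frac zw\Big)\cT(\xi;w)W_1(z)
=q^{\eps}(\xi-\xi^{-1})\,\delta\Big(\frac{\xi w}{q_2^\eps z}\Big)W_2(w),
\label{eq:W1T}\\
\begin{split}
\xi^{-1}f\Big(\xi^{-1};\frac{\xi w}{z}\Big)W_2(z)\cT(\xi;w)
&-f\Big(\xi;\frac{z}{\xi w}\Big)\cT(\xi;w)W_2(z)\\
&=-q^{-\eps}(\xi-\xi^{-1})\,\delta\Big(\frac{q_2^\eps w}{z}\Big)W_1(\xi w).
\end{split}
\label{eq:W2T}
\end{gather}
\end{theorem*}

In \cite[Section 5]{Ohkubo}, each $\cT(q_k^{\eps};z)$ is expanded into its three nonzero
vertex operators. The relations \eqref{eq:comm}, \eqref{eq:Vir} and \eqref{eq:W1T} then
involve nine, nine and six pairs of vertex operators respectively. Each pair is computed,
and the unwanted delta functions are cancelled between different pairs.

None of these pairs is computed here. We regard $\cT(\xi;w)$ as the value of
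$zf(w/z)W_1(z)W_2(w)$ at $z=\xi w$, so that every left-hand side above is made of products of
at most four currents $W_i$. Once the factors $f$ are included, such a product has poles only
between two currents with the same index. At a pole these two currents are replaced by a
scalar. This is the fusion rule \eqref{eq:fusion}, and it determines all the delta functions
in \eqref{eq:comm}--\eqref{eq:W2T}. The argument gives slightly more than the theorem:
\eqref{eq:W1T} extends to every $\xi$ (Theorem \ref{thm:WT}), and the relations do not depend
on the free field realization (Corollary \ref{cor:abstract}).

The method closest to ours is that of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}.
They construct commuting subalgebras of the quantum toroidal $\fgl_n$ algebra from fused
currents, and prove commutativity by showing that wheel conditions remove the poles of
correlation functions. See also \cite[Section 2.5]{FJM} for fusion of currents in general.
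Our proof of \eqref{eq:comm} is an instance of their argument, and it is already pointed out
in \cite{Ohkubo} that $\cT(q_k;z)$ corresponds to their fused currents.
What we add is the exact rule \eqref{eq:fusion}. It implies the wheel conditions with no
appeal to Serre relations, and it also gives the nonzero right-hand sides.
The idea of producing the deformed Virasoro current from a product of two vertex operators
appears in the work of Jimbo and Shiraishi \cite{JS}; see also \cite{BG}.
Up to normalization, \eqref{eq:WW} defines the fermion used for level two modules of
$U_q(\widehat{\mathfrak{sl}}_2)$ \cite{Idzumi}. The formal calculus is standard in vertex
algebra theory \cite{LL}. These works are cited for credit, and no result from them or from
\cite{Ohkubo} is assumed.

The plan is the following. Section \ref{sec:OPE} contains the products of two currents.
Section \ref{sec:fusion} establishes the fusion rule, and Section \ref{sec:quad} deduces the
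relations from it. An elementary lemma on formal series is proved in Appendix \ref{sec:app}.

\section{Operator products of the main operators}\label{sec:OPE}

In this section we fix conventions on formal series and multiply two currents.
This is the only place where the bosons are used.

\subsection{Regular series}

We use two symmetric quadratic polynomials,
\begin{equation}
\rho(x,y)=(x-q_2y)(x-q_2^{-1}y),\qquad \pi(x,y)=(x-dy)(x-d^{-1}y).
\end{equation}
For $\eps=\pm1$ the second one satisfies
\begin{equation}\label{eq:pi}
\pi(x,q^{-\eps}y)=(x-q_1^\eps y)(x-q_3^\eps y).
\end{equation}

\begin{definition}
A formal series $A(x_1,\dots,x_n)$ with coefficients in $\mathrm{End}(V)$ is called
\emph{regular} if, for each $v\in V$, the exponents of all variables in $Av$ are bounded
below. We write this condition as $Av\in V((x_1,\dots,x_n))$.
\end{definition}

Normal ordered products of the $\Lambda_i^\eps$ are regular, and in particular
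$W_i(z)v\in V((z))$. If $A(z,w)$ is regular and $D(z,w)\neq0$ is a homogeneous polynomial,
$\iota_{z,w}(A/D)$ denotes the product of $A$ with the expansion of $1/D$ in powers of $w/z$.
It is the unique solution $X$ of $DX=A$ with $Xv\in V((z))((w))$ for all $v$.
Expanding in powers of $z/w$ instead defines $\iota_{w,z}(A/D)$.

\begin{lemma}\label{lem:formal}
Let $A$ be a regular series.
\begin{enumerate}
\item[(1)] A substitution $x_a=\lambda x_b$ $(a\neq b,\ \lambda\in\mathbb{C}^\times)$ in $A$
gives a regular series. If $A$ vanishes on finitely many distinct hyperplanes
$x_a=\lambda x_b$, then it is the product of the corresponding factors $x_a-\lambda x_b$ and
a unique regular series.
\item[(2)] In two variables, $\delta(\lambda w/z)A(z,w)=\delta(\lambda w/z)A(\lambda w,w)$ and
\begin{align}
\jump\frac{A(z,w)}{z-\lambda w}&=z^{-1}\delta\Big(\frac{\lambda w}{z}\Big)A(z,w),
\label{eq:jump1}\\
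\jump\frac{A(z,w)}{\rho(z,w)}
&=\sum_{\sigma=\pm1}\sigma\,\delta\Big(\frac{q_2^\sigma w}{z}\Big)
\frac{A(z,w)}{(q_2-q_2^{-1})zw}.
\label{eq:jump2}
\end{align}
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{sec:app}.

\subsection{Products of two currents}

\begin{definition}
Define series in $y/x$ by
\begin{equation}
c_{11}(x,y)=c_{22}(x,y)=\frac{\rho(x,y)}{x-y},\qquad
c_{12}(x,y)=c_{21}(x,y)=xf(y/x),
\end{equation}
and put
\begin{equation}\label{eq:Phi}
\Phi_{i_1\cdots i_n}(x_1,\dots,x_n)
=\prod_{a<b}c_{i_ai_b}(x_a,x_b)\cdot W_{i_1}(x_1)\cdots W_{i_n}(x_n).
\end{equation}
\end{definition}

On each vector, this product is taken in $V((x_1))\cdots((x_n))$.
Since $(q_1^n+q_3^n)/(1+q_2^{-n})=(d^n+d^{-n})/(q^n+q^{-n})$, we have
\begin{equation}\label{eq:ff}
f(qx)f(q^{-1}x)=(1-dx)(1-d^{-1}x),\qquad\text{hence}\qquad
c_{12}(qu,y)\,c_{12}(q^{-1}u,y)=\pi(u,y).
\end{equation}

The next proposition is a reformulation of \cite[Proposition 5.1]{Ohkubo}, together with a
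description of $\cT$.

\begin{proposition}\label{prop:two}
The series $\Phi_{ij}(z,w)$ $(i,j\in\{1,2\})$ are regular, and
\begin{align}
\Phi_{ij}(z,w)&=\Phi_{ji}(w,z),\label{eq:A}\\
\Phi_{ii}(qu,q^{-1}u)&=q+q^{-1},\label{eq:B}\\
\Phi_{12}(\xi w,w)&=\cT(\xi;w).\label{eq:C}
\end{align}
\end{proposition}

\begin{proof}
Put $x=q^{-\eps}z$ and $y=q^{-\eps'}w$. Moving the modes $h_{i,n}$ $(n\ge0)$ to the right
gives
\begin{equation}
\Lambda_i^\eps(z)\Lambda_j^{\eps'}(w)=\no{\Lambda_i^\eps(z)\Lambda_j^{\eps'}(w)}\times
\begin{cases}(x-y)^{\eps\eps'}&(i=j),\\ c_{12}(x,y)^{-\eps\eps'}&(i\neq j),\end{cases}
\end{equation}
where the scalar factors are expanded in $y/x$.

Let $i\neq j$. By \eqref{eq:ff},
\begin{equation}
\Phi_{ij}(z,w)=\sum_{\eps=\pm1}q^\eps\Big\{\no{\Lambda_i^\eps(z)\Lambda_j^\eps(w)}
+\pi(w,q^{-\eps}z)\,\no{\Lambda_i^\eps(z)\Lambda_j^{-\eps}(w)}\Big\}.
\end{equation}
This is regular. It satisfies \eqref{eq:A} because
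$q^\eps\pi(w,q^{-\eps}z)=q^{-\eps}\pi(z,q^\eps w)$, and \eqref{eq:C} by \eqref{eq:pi}.

Let $i=j$. As $\rho(z,w)=(qz-q^{-1}w)(q^{-1}z-qw)$, the series
$(z-w)\Phi_{ii}(z,w)=\rho(z,w)W_i(z)W_i(w)$ equals
\begin{equation}
\sum_{\eps=\pm1}\Big\{q^{-\eps}(z-w)\rho(z,w)\,\no{\Lambda_i^\eps(z)\Lambda_i^\eps(w)}
+(q^\eps z-q^{-\eps}w)\,\no{\Lambda_i^\eps(z)\Lambda_i^{-\eps}(w)}\Big\}.
\end{equation}
This is regular and antisymmetric, so it is divisible by $z-w$. Thus $\Phi_{ii}$ is regular
and symmetric. At $(z,w)=(qu,q^{-1}u)$ the only surviving term is
$(q^2-q^{-2})u\,\no{\Lambda_i^+(qu)\Lambda_i^-(q^{-1}u)}=(q^2-q^{-2})u$.
Dividing by $z-w=(q-q^{-1})u$ gives \eqref{eq:B}.
\end{proof}

\begin{remark}\label{rem:swap}
From now on we use only Proposition \ref{prop:two} and the property $W_i(z)v\in V((z))$.
The identities \eqref{eq:A} and \eqref{eq:B} are symmetric in the indices $1,2$, and
$\Phi_{21}(\xi w,w)=\cT(\xi^{-1};\xi w)$. So every relation that we derive remains true
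after the replacement
\begin{equation}\label{eq:swap}
W_1\leftrightarrow W_2,\qquad \cT(\xi;w)\mapsto\cT(\xi^{-1};\xi w).
\end{equation}
\end{remark}

\section{Fusion rule}\label{sec:fusion}

In this section we extend \eqref{eq:A} and \eqref{eq:B} to longer products.

In \eqref{eq:Phi}, two adjacent currents and their own factor $c$ combine into the regular
series $\Phi_{i_ai_{a+1}}(x_a,x_{a+1})$. Its product with the remaining factors can therefore
be taken in $V((x_1))\cdots((x_a,x_{a+1}))\cdots((x_n))$.
It follows that a substitution $x_a=\lambda x_{a+1}$ may be carried out factor by factor.
We use this both in the next proof and when we apply \eqref{eq:C} inside a product.

\begin{proposition}\label{prop:fusion}
The series $\Phi_{i_1\cdots i_n}(x_1,\dots,x_n)$ is regular, and it is invariant under
permutations of the pairs $(i_a,x_a)$. For $i\neq j$,
\begin{equation}\label{eq:fusion}
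\Phi_{iij\cdots j}(qu,q^{-1}u,y_1,\dots,y_m)
=(q+q^{-1})\prod_{b=1}^m\pi(u,y_b)\cdot\Phi_{j\cdots j}(y_1,\dots,y_m).
\end{equation}
\end{proposition}

\begin{proof}
Exchanging two adjacent pairs preserves $\Phi_{i_ai_{a+1}}(x_a,x_{a+1})$ by \eqref{eq:A}, and
it only permutes the remaining factors $c$. This proves the invariance. On any vector the
exponent of the last variable is bounded below. Since any variable can be put last, the
series is regular. Finally,
\[
\Phi_{iij\cdots j}(x_1,x_2,y_1,\dots,y_m)
=\prod_{b=1}^m c_{ij}(x_1,y_b)c_{ij}(x_2,y_b)\cdot
\Phi_{ii}(x_1,x_2)\,\Phi_{j\cdots j}(y_1,\dots,y_m),
\]
and \eqref{eq:fusion} follows from \eqref{eq:B} and \eqref{eq:ff}.
\end{proof}

The zeros of $\pi$ give the wheel conditions.

\begin{corollary}\label{cor:wheel}
For $\xi\in\{q_1,q_3\}$, the series $\Phi_{1122}(x,\xi w,z,w)$ vanishes at $x=q_2\xi w$ and
at $z=q_2^{-1}w$.
\end{corollary}

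\begin{proof}
Apply \eqref{eq:fusion} to the two indices $1$ in the first case, and to the two indices $2$
in the second. The results contain the factors $\pi(q\xi w,w)$ and $\pi(q^{-1}w,\xi w)$
respectively. Both are zero because $q\xi=d^{\pm1}$.
\end{proof}

\section{Quadratic relations}\label{sec:quad}

In this section we prove the main theorem. Each left-hand side turns out to be the difference
between the two expansions of one fraction, to which Lemma \ref{lem:formal} applies.

\subsection{Relations among the $W_i(z)$}

\begin{proposition}\label{prop:WW}
The relations \eqref{eq:WW} and \eqref{eq:WWT} hold.
\end{proposition}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:jump2}, the left-hand side of \eqref{eq:WW} is
\begin{equation}\label{eq:anti}
\jump\frac{(z-w)\Phi_{ii}(z,w)}{\rho(z,w)}
=\sum_{\sigma=\pm1}q^\sigma z^{-1}\delta\Big(\frac{q_2^\sigma w}{z}\Big)
\frac{\Phi_{ii}(q_2^\sigma w,w)}{q+q^{-1}} .
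\end{equation}
The last fraction is $1$ by \eqref{eq:A} and \eqref{eq:B}.
By \eqref{eq:A}, \eqref{eq:jump1} and \eqref{eq:C}, the left-hand side of \eqref{eq:WWT} is
\[
\jump\frac{\xi\,\Phi_{12}(z,w)}{z-\xi w}
=\delta\Big(\frac{\xi w}{z}\Big)w^{-1}\cT(\xi;w).\qedhere
\]
\end{proof}

\subsection{Two commuting deformed Virasoro algebras}

For $\eta,\xi\in\mathbb{C}^\times$, put
\begin{equation}
g_{\eta,\xi}(x)=\frac{f(\xi x)f(x/\eta)}{(1-x)(1-\xi x/\eta)} .
\end{equation}
By \eqref{eq:Phi} and \eqref{eq:C},
\[
\Phi_{1212}(\eta z,z,\xi w,w)
=\rho(\eta z,\xi w)\,\rho(z,w)\,g_{\eta,\xi}(w/z)\,\cT(\eta;z)\cT(\xi;w).
\]
The left-hand side equals $\Phi_{1122}(\eta z,\xi w,z,w)$ and is invariant under
$(\eta,z)\leftrightarrow(\xi,w)$. Therefore
\begin{equation}\label{eq:TT}
\begin{split}
g_{\eta,\xi}\Big(\frac wz\Big)\cT(\eta;z)\cT(\xi;w)
&-g_{\xi,\eta}\Big(\frac zw\Big)\cT(\xi;w)\cT(\eta;z)\\
&=\jump\frac{\Phi_{1122}(\eta z,\xi w,z,w)}{\rho(\eta z,\xi w)\,\rho(z,w)} .
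\end{split}
\end{equation}
In the next two theorems it is enough to treat $\eps=1$. The case $\eps=-1$ follows by applying
\eqref{eq:swap} and rescaling $z$ and $w$.

\begin{theorem}
The relation \eqref{eq:comm} holds.
\end{theorem}

\begin{proof}
Take $(\eta,\xi)=(q_1,q_3)$ in \eqref{eq:TT}. Then $g_{\eta,\xi}=g_{\xi,\eta}=1$ by
\eqref{eq:ff}. By Corollary \ref{cor:wheel} the numerator vanishes at $z/w=q_2\xi/\eta$ and
$z/w=q_2^{-1}$. By the symmetry $(\eta,z)\leftrightarrow(\xi,w)$ it also vanishes at
$z/w=q_2^{-1}\xi/\eta$ and $z/w=q_2$. These are the four zeros of the denominator, and they are
distinct because $\xi/\eta=d^{-2}$. Hence the fraction is regular, and its two expansions agree.
\end{proof}

For $\eta=\xi$ the four zeros coincide in pairs, and two simple poles remain.

\begin{theorem}
The relation \eqref{eq:Vir} holds.
\end{theorem}

\begin{proof}
Take $\eta=\xi=q_k$ in \eqref{eq:TT}, so that $\{q_1,q_3\}=\{\xi,q_2^{-1}\xi^{-1}\}$.
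The coefficient of $x^n/n$ in $\log g_{\xi,\xi}(x)$ is
\[
2-\frac{(\xi^n+q_2^{-n}\xi^{-n})(\xi^n+\xi^{-n})}{1+q_2^{-n}}
=\frac{(1-\xi^{2n})(1-q_2^{-n}\xi^{-2n})}{1+q_2^{-n}},
\]
and thus $g_{\xi,\xi}=g^{(k)}$. By Corollary \ref{cor:wheel} there is a regular series $A$ with
\begin{equation}\label{eq:factor}
\Phi_{1122}(x,\xi w,z,w)=(x-q_2\xi w)(z-q_2^{-1}w)\,A(x,z,w).
\end{equation}
At $x=\xi z$ the right-hand side is $\xi\rho(z,w)A(\xi z,z,w)$.
So $A(\xi z,z,w)$ is symmetric in $z,w$, and the fraction in \eqref{eq:TT} reduces to
\begin{equation}\label{eq:reduced}
\frac{A(\xi z,z,w)}{\xi\,\rho(z,w)} .
\end{equation}

To evaluate its numerator at the poles, put $z=q_2w$ in \eqref{eq:factor} and keep $x$ free.
By \eqref{eq:fusion} the left-hand side becomes
\[
(q+q^{-1})\,\pi(x,qw)\,\pi(\xi w,qw)\,\Phi_{11}(x,\xi w),
\qquad\text{where}\quad \pi(x,qw)=(x-q_2\xi w)(x-\xi^{-1}w).
\]
In particular $\pi(\xi w,qw)=(q_2-1)(1-\xi^2)w^2$. Cancelling $x-q_2\xi w$, we find
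\[
A(x,q_2w,w)=q(1-\xi^2)\,w\,(x-\xi^{-1}w)\,\Phi_{11}(x,\xi w).
\]
Now put $x=q_2\xi w$. By \eqref{eq:B} the right-hand side becomes the scalar
$(q_2+1)(1-\xi^2)(q_2\xi-\xi^{-1})w^2$. In other words,
\[
A(\xi z,z,w)=-\mathcal{C}^{(k)}\,\xi\,(q_2-q_2^{-1})\,zw\qquad\text{at }z=q_2w .
\]
Both sides are symmetric in $z,w$, so the same equality holds at $z=q_2^{-1}w$.
Applying \eqref{eq:jump2} to \eqref{eq:reduced} gives
$-\mathcal{C}^{(k)}\sum_{\sigma}\sigma\,\delta(q_2^\sigma w/z)$, which is the right-hand side
of \eqref{eq:Vir}.
\end{proof}

\subsection{Relations between $W_i(z)$ and $\cT(\xi;w)$}

These relations can be derived without restricting $\xi$.

\begin{theorem}\label{thm:WT}
For every $\xi\in\mathbb{C}^\times$,
\begin{equation}\label{eq:WTgen}
\begin{split}
\xi f\Big(\xi;\frac wz\Big)W_1(z)\cT(\xi;w)&-f\Big(\xi^{-1};\frac zw\Big)\cT(\xi;w)W_1(z)\\
&=\sum_{\sigma=\pm1}\sigma\,\frac{(\xi-q_1^\sigma)(\xi-q_3^\sigma)}{(q-q^{-1})\,\xi}\,
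\delta\Big(\frac{q_2^\sigma\xi w}{z}\Big)W_2(w).
\end{split}
\end{equation}
In particular, \eqref{eq:W1T} and \eqref{eq:W2T} hold.
\end{theorem}

\begin{proof}
By \eqref{eq:Phi} and \eqref{eq:C},
\begin{align*}
\Phi_{112}(z,\xi w,w)&=\rho(z,\xi w)\,f(\xi;w/z)\,W_1(z)\cT(\xi;w),\\
\Phi_{121}(\xi w,w,z)&=\xi^{-1}\rho(z,\xi w)\,f(\xi^{-1};z/w)\,\cT(\xi;w)W_1(z).
\end{align*}
The two left-hand sides are equal. So \eqref{eq:jump2}, with $\xi w$ in place of $w$, shows
that the left-hand side of \eqref{eq:WTgen} is
\[
\jump\frac{\xi\,\Phi_{112}(z,\xi w,w)}{\rho(z,\xi w)}
=\sum_{\sigma=\pm1}\sigma\,\delta\Big(\frac{q_2^\sigma\xi w}{z}\Big)
\frac{\Phi_{112}(q_2^\sigma\xi w,\xi w,w)}{(q_2-q_2^{-1})\,q_2^\sigma\xi w^2}.
\]
By \eqref{eq:fusion} and \eqref{eq:pi}, the last numerator equals
\[
(q+q^{-1})\,\pi(q^\sigma\xi w,w)\,W_2(w)
=(q+q^{-1})\,q_2^\sigma w^2(\xi-q_1^\sigma)(\xi-q_3^\sigma)\,W_2(w).
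\]
This proves \eqref{eq:WTgen}.

Let $\xi=q_k^\eps$. The term $\sigma=\eps$ vanishes. Since
$\{q_1^{-\eps},q_3^{-\eps}\}=\{\xi^{-1},q_2^\eps\xi\}$, the term $\sigma=-\eps$ has the
coefficient
\[
-\eps\,\frac{(\xi-\xi^{-1})(1-q_2^\eps)}{q-q^{-1}}=q^\eps(\xi-\xi^{-1}).
\]
This is \eqref{eq:W1T}. To get \eqref{eq:W2T}, replace $(\eps,\xi,w)$ by
$(-\eps,\xi^{-1},\xi w)$ in \eqref{eq:W1T} and apply \eqref{eq:swap}.
\end{proof}

The proof of the main theorem is now complete. Since the bosons entered only through
Proposition \ref{prop:two}, we also have the following statement.

\begin{corollary}\label{cor:abstract}
Let $V$ be any complex vector space, and let $W_1(z),W_2(z)\in\mathrm{Hom}(V,V((z)))$ satisfy
\eqref{eq:WW} and
\begin{equation}\label{eq:exch}
zf(w/z)\,W_1(z)W_2(w)=wf(z/w)\,W_2(w)W_1(z).
\end{equation}
Then \eqref{eq:exch} is a regular series. If $\cT(\xi;w)$ is defined as its value at
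$z=\xi w$, the relations \eqref{eq:WWT}--\eqref{eq:W2T} and \eqref{eq:WTgen} hold.
\end{corollary}

\begin{proof}
We check the conclusions of Proposition \ref{prop:two}. The polynomial $\rho(z,w)$ annihilates
the right-hand side of \eqref{eq:WW}, so $\rho(z,w)W_i(z)W_i(w)$ is antisymmetric.
This series and \eqref{eq:exch} can each be written with either variable last, so both are
regular. Dividing the former by $z-w$ shows that $\Phi_{ii}$ is regular and symmetric.
Thus \eqref{eq:A} holds, and \eqref{eq:anti} computes the anticommutator.
Comparing it with \eqref{eq:WW}, after multiplying both by $z-q_2^{-1}w$, gives \eqref{eq:B}.
Finally, \eqref{eq:C} holds by definition.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:formal}}\label{sec:app}

Fix $v\in V$. After multiplication by a monomial, $Av$ is a power series, so each of its
homogeneous components is a polynomial with coefficients in $V$. Part (1) is the factor theorem
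applied to every component. The quotient is unique, and hence depends linearly on $v$.

The identity $\delta(\lambda w/z)A(z,w)=\delta(\lambda w/z)A(\lambda w,w)$ holds for monomials,
and hence for every homogeneous component. Subtracting the two geometric series for
$1/(z-\lambda w)$ gives $z^{-1}\delta(\lambda w/z)$, which proves \eqref{eq:jump1}.
Formula \eqref{eq:jump2} follows from \eqref{eq:jump1} and
\[
\frac{1}{\rho(z,w)}
=\frac{1}{(q_2-q_2^{-1})w}\Big(\frac{1}{z-q_2w}-\frac{1}{z-q_2^{-1}w}\Big).
\]
\qed

\end{document}
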